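\documentclass[12pt]{article}
\usepackage{times}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[numbers,sort&compress,square]{natbib}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}

\title{Extended Justified Representation\\ Cannot Be Achieved One Seat at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A multi-winner voting rule is {\em committee monotone} if adding a seat never unseats a winner.
In approval-based elections, committee monotonicity is compatible with {\em proportional justified
representation (PJR)}. Whether it is compatible with {\em extended justified representation (EJR)}
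is one of the main open questions in the area.
We answer this question in the negative for all rules that are {\em independent of losers}, that is,
whose winners survive the withdrawal of an unelected candidate. This class contains every rule that
fills the seats one by one, comparing candidates by a score that depends on their supporters and on the earlier choices.
The conflict appears as soon as we protect both the groups that deserve one seat and those that deserve two.
Moreover, it cannot be repaired by any constant amount of slack: under every such rule, a cohesive
group that deserves $\ell$ seats can be left with no member who has more than
$\ell-\Omega(\log\ell)$ representatives. The question remains open for rules that depend on losers.
\end{abstract}

\section{Introduction}

In a multi-winner election, the voters' preferences are used to select $k$ candidates.
Often $k$ is not known when the votes are counted. A panel answers audience questions until time runs
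out, a recommender system displays more items on request, and a party draws up its list before it
knows how many seats it will win. Such applications call for a rule that is {\em committee monotone}:
the winners for $k$ seats should remain winners for $k+1$ seats~\cite{elkind,rankings}.
In effect, the rule has to rank the candidates so that every prefix of the ranking is a good committee.

For approval ballots, a standard test of a good committee is the {\em extended justified
representation (EJR)} axiom of Aziz et al.~\cite{aziz}. It says that if a group of voters is large
enough to deserve $\ell$ seats and agrees on $\ell$ candidates, then one of its members should approve
$\ell$ winners. S\'anchez-Fern\'andez et al.~\cite{pjr} introduced the weaker axiom of
{\em proportional justified representation (PJR)}, under which the $\ell$ winners may be approved by
different members of the group.

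So far, the two axioms have been achieved by rules of different kinds. PJR is satisfied by
Phragm\'en's sequential rule~\cite{phragmen} and by the Maximin Support Method~\cite{mms}, which fill
the seats one at a time and are committee monotone. The standard rules that satisfy EJR, such as
Proportional Approval Voting (PAV)~\cite{aziz} and the Method of Equal Shares~\cite{mes}, need to know
$k$ in advance and are not committee monotone. S\'anchez-Fern\'andez and Fisteus~\cite{mono} asked
for a rule that satisfies both EJR and committee monotonicity, and Lackner and
Skowron~\cite[Section~7.1, Q2]{book} list this among the main open problems of the field.

\subsection*{Our Contribution}

We show that no sequential rule, however it scores the candidates, satisfies EJR.
Our proofs use only one feature of such rules besides committee monotonicity, namely
{\em independence of losers}: a winning committee remains winning if a candidate outside of it
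withdraws. We assume nothing else; in particular, rules need not be anonymous, neutral or efficiently computable.

First, we prove that committee monotonicity and independence of losers are incompatible with the
cases $\ell=1$ and $\ell=2$ of EJR taken together (Section~\ref{sec:two}). This is sharp, in that
each single case of EJR is satisfied by some sequential rule.

One might hope that this is a rounding effect, and that a sequential rule can satisfy EJR up to one
seat, or up to ten. Our main result rules this out (Section~\ref{sec:log}).
For every committee monotone rule that is independent of losers, and for every $h$, there is an
election in which a cohesive group deserves $\ell\le 2^{O(h)}$ seats and {\em none} of its members
approves more than $\ell-h$ winners.

The difficulty in proving such a bound is that EJR asks very little of a group: one well-represented
voter is enough. Thus, it does not suffice to make a rule waste seats. The key step
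(Lemma~\ref{lem:equalise}) turns a loss in the average satisfaction of the electorate into a loss
for every single voter. It uses only candidates that were available, and looked unremarkable, throughout the election.

We do not settle the open problem in full. Our results say that a committee monotone rule that
satisfies EJR, even approximately, must let unelected candidates influence the outcome.
We do not know whether such a rule exists (Section~\ref{sec:disc}).

\subsection*{Related Work}

The closest published negative results concern particular rules. Sequential Thiele rules
fail EJR~\cite{aziz} and even PJR~\cite{pjr}, and Phragm\'en's sequential rule fails
EJR~\cite{phragmen}. Committee monotonicity is also incompatible with the perfect representation
axiom of~\cite{pjr}, as shown in~\cite{mono}. Dong and Lederer~\cite{donglederer} characterise
several classes of sequential rules, and we take independence of losers from their work.

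On the positive side, Skowron et al.~\cite{rankings} give approximate proportionality guarantees for
the prefixes of rankings. Brill et al.~\cite{apportion} show that EJR and committee monotonicity
are compatible in approval-based apportionment, where each party can fill any number of seats.

Related questions have been studied in other models. For ranked ballots, Aziz et al.~\cite{ranked}
prove that committee monotonicity is compatible with proportionality for solid coalitions, but not
with a rank-based version of justified representation. Baharav et al.~\cite{baharav} establish
limits of sequential rules under additive utilities. Oh and Peters~\cite{resign} consider the
resignation of elected candidates, whereas in our arguments only unelected candidates leave.

Two ingredients of our proofs have earlier sources. Offering a player only moves that are
uncorrelated with the current position, so that a convex potential must grow, is a classical idea
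from balancing games~\cite{spencer}. The observation that a single unelected candidate can serve as
evidence of under-representation underlies the EJR+ axiom of Brill and Peters~\cite{ejrplus}.

\section{Preliminaries}\label{sec:prel}

An {\em election} consists of a set $N$ of $n$ voters, a finite set $C$ of candidates, a ballot
profile $\calA=(A_i)_{i\in N}$ with $A_i\subseteq C$, and a committee size $k\le|C|$.
The {\em support} of a candidate $c$ is $N_c=\{i\in N: c\in A_i\}$, and the {\em satisfaction} of voter $i$
with a committee $W\subseteq C$ is $|A_i\cap W|$. For a function $\varphi$ on $N$, we write $\E[\varphi]$
for its average over the voters.

A {\em rule} maps each election to a non-empty set of committees of size $k$, which we call
{\em winning}. Rules that always return a single committee are a special case. The empty committee is winning for $k=0$.

\begin{definition}
{\bf Extended justified representation~\cite{aziz}}
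For an integer $1\le\ell\le k$, a group $N^*\subseteq N$ is {\em $\ell$-cohesive} if
$|N^*|\ge\ell n/k$ and its members approve at least $\ell$ candidates in common.
A committee provides {\em $\ell$-JR} if every $\ell$-cohesive group has a member with satisfaction
at least $\ell$. It provides {\em EJR} if it provides $\ell$-JR for all $\ell$.
For a function $g:\mathbb{N}\to\mathbb{R}_{\ge0}$, it provides {\em EJR up to $g$} if, for all $\ell$, every $\ell$-cohesive
group has a member with satisfaction at least $\ell-g(\ell)$.
A rule {\em satisfies} one of these axioms if all of its winning committees provide it.
\end{definition}

The {\em withdrawal} of a candidate removes her from $C$ and from all ballots.

\begin{definition}\label{def:axioms}
{\bf Committee monotonicity and independence of losers}
A rule is {\em committee monotone} if every winning committee of size $k<|C|$ is contained in a
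winning committee of size $k+1$ for the same profile. It is {\em independent of losers} if every
winning committee $W$ remains winning after the withdrawal of any candidate in $C\setminus W$.
\end{definition}

We call a rule {\em sequential} if it has the following form. In round $t+1$, having selected
$c_1,\dots,c_t$, it gives each remaining candidate $c$ a score that is an arbitrary function of
$N$ and of $N_{c_1},\dots,N_{c_t},N_c$. It then selects a candidate with the highest score, and it stops after $k$
rounds. Ties are either broken by a fixed order of the candidates or followed in all possible ways.
Sequential Thiele rules (also with weights that change from round to round), Phragm\'en's sequential
rule and the Maximin Support Method all have this form.

\begin{proposition}\label{prop:seq}
Every sequential rule is committee monotone and independent of losers.
\end{proposition}
\begin{proof}
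The scores do not depend on $k$, so a run for $k$ seats extends to a run for $k+1$ seats.
If a candidate who is not selected in some run withdraws, the scores of the other candidates in that
run do not change. Hence the same run is still possible.
\end{proof}

\section{Balanced Candidates}\label{sec:bal}

Both of our theorems start from the same construction. We watch the rule fill seats, and after each
seat we let some of the losers withdraw. The losers that stay are of two kinds. Those of the first
kind have somewhat fewer supporters, but these supporters can be any voters at all.
Those of the second kind have more supporters, but their supports look like random samples of the
electorate. To help particular voters, the rule has to use the first kind, and this wastes a little of a seat each time.

The construction has integer parameters $q'>q\ge2$ and $T<q^{14}$, a real parameter $\varepsilon>0$,
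and a number of voters $n$ divisible by $q$ and $q'$. Let $C^*$ be a pool that contains, for every
$G\subseteq N$, exactly $q^{14}$ candidates with support $G$. For $C\subseteq C^*$, we write $(C,k)$
for the election with candidate set $C$ and committee size $k$. Fix a rule that is committee monotone
and independent of losers. Definition~\ref{def:axioms} immediately gives the following.
\begin{quote}
$(*)$\quad If $W$ is winning in $(C,k)$ and $W\subseteq C'\subseteq C$, then $W$ is winning in $(C',k)$.
If moreover $C'\ne W$, then $W\cup\{c\}$ is winning in $(C',k+1)$ for some $c\in C'\setminus W$.
\end{quote}

We will define candidates $c_1,\dots,c_T$ one after another. Let $W_k=\{c_1,\dots,c_k\}$, and let
$u^k_i$ be the satisfaction of voter $i$ with $W_k$. The {\em $k$-cells} are the classes of voters
who approve the same members of $W_k$. There are at most $2^k$ of them, and $u^k$ is constant on each.

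\begin{definition}
{\bf Small and balanced sets}
A set $G\subseteq N$ is {\em small} if $|G|\le n/q'$. It is {\em $k$-balanced} if
$$
\sum_{Z}\Bigl|\,|G\cap Z|-\frac{|Z|}{q}\Bigr|\le\varepsilon n,
$$
where the sum is over all $k$-cells $Z$. A candidate is small or $k$-balanced if her support is.
\end{definition}

Let $\one_G$ be the indicator function of $G$. If $G$ is $k$-balanced, then
\begin{equation}\label{eq:bal}
\Bigl|\,\E\bigl[\varphi\cdot(\one_G-\tfrac1q)\bigr]\Bigr|\le\varepsilon
\quad\text{for every $\varphi:N\to[-1,1]$ that is constant on each $k$-cell.}
\end{equation}
In particular, $|G|\le(1/q+\varepsilon)n$.
Let $C_k$ consist of $W_k$ together with all candidates in $C^*$ that are small or $k$-balanced.

\begin{lemma}\label{lem:run}
The candidates $c_1,\dots,c_T$ can be chosen so that $W_k$ is winning in $(C_k,k)$ for all $k\le T$,
and $c_{k+1}$ is small or $k$-balanced for all $k<T$.
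\end{lemma}
\begin{proof}
Suppose that $W_k$ is winning in $(C_k,k)$ and $k<T$. There are more than $T$ small candidates, so
$C_k\ne W_k$. By $(*)$, there is a candidate $c_{k+1}\in C_k\setminus W_k$ such that $W_{k+1}$ is
winning in $(C_k,k+1)$. She is small or $k$-balanced by the definition of $C_k$.
Each $k$-cell is a union of $(k+1)$-cells, so by the triangle inequality every $(k+1)$-balanced set
is $k$-balanced. Thus $W_{k+1}\subseteq C_{k+1}\subseteq C_k$, and $(*)$ shows that $W_{k+1}$ is
winning in $(C_{k+1},k+1)$.
\end{proof}

We fix such a sequence. Small candidates never withdraw, so for $q'\le k\le T$,
\begin{equation}\label{eq:small}
\text{every set of $n/q'$ voters is $\lfloor k/q'\rfloor$-cohesive in $(C_k,k)$.}
\end{equation}

To produce balanced sets, we will {\em deal} a list of voters into sets $G_1,\dots,G_M$: the $p$-th
entry goes to the set $G_j$ with $j\equiv p \pmod M$. From any $b$ consecutive entries, each set
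receives $\lfloor b/M\rfloor$ or $\lceil b/M\rceil$.

\section{One and Two Representatives}\label{sec:two}

Taken one at a time, the requirements that make up EJR are easy to meet. The following observation
is the argument of Aziz et al.~\cite{aziz} for $\ell=1$, applied to general $\ell$.

\begin{proposition}\label{prop:single}
For every $\ell$, there is a sequential rule that satisfies $\ell$-JR.
\end{proposition}
\begin{proof}
Let the score of a candidate be the number of her supporters whose current satisfaction is below
$\ell$. Suppose that the output $W$ leaves all members of an $\ell$-cohesive group with satisfaction below $\ell$.
Then one of their common candidates is never selected, and she has a score of at least $\ell n/k$
in every round. Hence each round increases $\sum_i\min(\ell,|A_i\cap W|)$ by at least $\ell n/k$.
The final value is therefore $\ell n$, so all voters have satisfaction at least $\ell$, a contradiction.
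\end{proof}

However, the first two requirements cannot be met together. To satisfy $1$-JR, the rule must select
mostly small candidates. It then lacks the seats to give the larger groups a second representative.

\begin{theorem}\label{thm:two}
No rule that is committee monotone and independent of losers satisfies both $1$-JR and $2$-JR.
This holds even if the two axioms are only required for $k\le209$.
\end{theorem}
\begin{proof}
Suppose that such a rule exists. Apply Lemma~\ref{lem:run} with
$$
q=100,\qquad q'=T=110,\qquad \varepsilon=10^{-6},\qquad n=11\cdot10^6\cdot2^{110}.
$$
Let $j$ be the number of members of $W_{110}$ that are not small, and let $x_k$ be the fraction of
voters with $u^k_i=0$. If $c_{k+1}$ is small, then $x_{k+1}\ge x_k-1/110$. Otherwise
$x_{k+1}\ge0.99\,x_k-\varepsilon$ by~\eqref{eq:bal}. By induction,
$$
x_{110}\ge0.99^{\,j}-\frac{110-j}{110}-110\,\varepsilon .
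$$
On the other hand, $1$-JR and~\eqref{eq:small} give $x_{110}<1/110$. Hence
$\gamma(j)<1.01$, where $\gamma(z)=0.99^{\,z}+z/110$. The function $\gamma$ is convex, $\gamma(0)=1$, and
$\gamma(30)>0.739+0.272>1.01$. It follows that $j\le29$.

Next, we show that few voters have two representatives. We have
$$
\E[u^{110}]\le j\Bigl(\frac1{100}+\varepsilon\Bigr)+\frac{110-j}{110}
=1+\frac{j}{1100}+j\varepsilon<1.0264 .
$$
So the fraction of voters with $u^{110}_i\ge2$ is at most
$\E[u^{110}]-(1-x_{110})<0.0264+0.0091=0.0355$.

Now list the voters so that each $110$-cell forms a consecutive block, and deal the list into sets
$G_1,\dots,G_{100}$. These sets partition $N$. They are $110$-balanced, because each cell contributes
an error of at most $1$ and $2^{110}\le\varepsilon n$. By~\eqref{eq:bal}, the number of voters in
each set $G_p$ with $u^{110}_i\le1$ is at least
$$
\Bigl(\frac{0.9645}{100}-\varepsilon\Bigr)n>0.0096\,n>\frac{2n}{209}.
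$$

Let $C'$ consist of $W_{110}$ and, for each $p$, two further candidates with support $G_p$.
Then $W_{110}\subseteq C'\subseteq C_{110}$. By $(*)$, some winning committee $W$ of $(C',209)$
contains $W_{110}$. It has only $99$ other members, so for some $p$ it contains neither of the two
candidates added for $G_p$. Since the sets $G_1,\dots,G_{100}$ are disjoint, the voters in $G_p$
have the same satisfaction with $W$ as with $W_{110}$. Those with satisfaction at most $1$ form a
$2$-cohesive group in $(C',209)$. Thus $W$ fails $2$-JR.
\end{proof}

\begin{remark}
Theorem~\ref{thm:two} separates PJR from EJR. Phragm\'en's sequential rule is committee monotone,
is independent of losers, and satisfies PJR~\cite{phragmen}. Also, committee monotonicity cannot be
dropped from the theorem. PAV satisfies EJR~\cite{aziz}, and it is independent of losers, since it
maximises a score that depends only on the supports of the committee members.
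\end{remark}

\section{A Logarithmic Gap}\label{sec:log}

In the previous section, the offending group missed its entitlement by a single seat.
We now show that the shortfall is unbounded.

\begin{theorem}\label{thm:log}
Consider a rule that is committee monotone and independent of losers, and let $h$ be a positive
integer. Then there are an election, a winning committee $W$, an integer $\ell\le2^{10000h}$ and an
$\ell$-cohesive group $N^*$ such that
$$
|A_i\cap W|\le\ell-h\qquad\text{for every } i\in N^* .
$$
\end{theorem}

\begin{corollary}\label{cor:log}
If $g(\ell)=o(\log\ell)$, then no rule that is committee monotone and independent of losers
satisfies EJR up to $g$. In particular, no sequential rule satisfies EJR up to any constant number of seats.
\end{corollary}
\begin{proof}
If such a rule satisfies EJR up to $g$, then Theorem~\ref{thm:log} gives, for every $h$, an integer
$\ell_h$ with $g(\ell_h)\ge h\ge10^{-4}\log_2\ell_h$. As $g(\ell_h)\to\infty$, we have
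$\ell_h\to\infty$, so $g(\ell)$ is not $o(\log \ell)$. The last claim follows from Proposition~\ref{prop:seq}.
\end{proof}

In the rest of this section we prove Theorem~\ref{thm:log}. Fix the rule and $h$, and apply
Lemma~\ref{lem:run} with the following parameters:
\begin{gather*}
J=500(h+2),\qquad q=(2h+3)\,2^{J+12},\qquad q'=q+1,\\
T=2^J(2h+3)\,q^2=\frac{q^3}{4096},\qquad \varepsilon=q^{-3},\qquad n=2^{T+1}q^3(q+1).
\end{gather*}
Since $2h+3\le2^{h+2}$, we have $\log_2q\le501h+1014\le1515h$, and so $2q^6\le2^{10000h}$.
It therefore suffices to find a group as in the theorem with $\ell\le2q^6$.

Suppose that, for some $k$ with $q+1\le k\le T$, at least $n/(q+1)$ voters have
$u^k_i\le\lfloor k/(q+1)\rfloor-h$. By~\eqref{eq:small}, any $n/(q+1)$ of them form the required group in
$(C_k,k)$. Thus we may assume that, for all such $k$,
\begin{equation}\label{eq:floor}
\text{fewer than $\frac{n}{q+1}$ voters have } u^k_i\le\Bigl\lfloor\frac{k}{q+1}\Bigr\rfloor-h .
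\end{equation}
We first show that maintaining~\eqref{eq:floor} lowers the average satisfaction. Then we pass this loss on to every voter.

\subsection{The Cost of Keeping Voters from Falling Behind}

Balanced candidates make the voters' satisfactions spread out like a random walk, whereas
\eqref{eq:floor} confines them to a narrow band. The rule can reconcile the two only by
selecting small candidates. The resulting loss is at least a constant each time the committee size doubles.

\begin{lemma}\label{lem:loss}
If~\eqref{eq:floor} holds for all $k$ with $q+1\le k\le T$, then $\E[u^T]\le T/q-h-1$.
\end{lemma}
\begin{proof}
Let $y^k=u^k-k/q$, and let $B_k$ be the number of small candidates in $W_k$. A small candidate adds
at most $1/(q+1)$ to the average satisfaction, and any other member of $W_T$ adds at most
$1/q+\varepsilon$. Since $\varepsilon T\le1$, for all $k\le T$ we have
\begin{equation}\label{eq:mean}
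\E[y^k]\le1-\frac{B_k}{q(q+1)} .
\end{equation}

\smallskip\noindent{\bf The satisfactions stay in a narrow band.\ }
Let $(2h+3)q^2\le k\le T$. A voter with $u_i^k>\lfloor k/(q+1)\rfloor-h$ has
$-y^k_i\le\frac{k}{q(q+1)}+h+1$. The other voters have $-y^k_i\le k/q$, and by~\eqref{eq:floor} they make up
less than a $1/(q+1)$ fraction of the electorate. Hence
$\E[\max(-y^k,0)]\le2k/q^2+h+1$. Together with~\eqref{eq:mean}, this gives
\begin{equation}\label{eq:band}
\E\bigl[|y^k|\bigr]=\E[y^k]+2\,\E[\max(-y^k,0)]\le\frac{4k}{q^2}+2h+3\le\frac{5k}{q^2}.
\end{equation}

\smallskip\noindent{\bf A potential for one doubling.\ }
Fix $K=2^j(2h+3)q^2$ with $0\le j<J$. Then $q^2\le K\le q^3/8192$ and $2K\le T$.
Let $D=21K/q^2$, so that $1\le D\le q$. Define
$$
\psi(z)=\begin{cases} z^2/(2D) & \text{if } |z|\le D,\\ |z|-D/2 & \text{otherwise,}\end{cases}
\qquad\qquad \Psi_k=\E[\psi(y^k)].
$$
The function $\psi$ is convex and differentiable, with $|\psi'(z)|\le1$ and $0\le\psi(z)\le|z|$.

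Consider a round $k$ with $K\le k<2K$. Let $G$ be the support of $c_{k+1}$ and let $\xi=\one_G-1/q$,
so that $y^{k+1}=y^k+\xi$. If $G$ is small, then
\begin{equation}\label{eq:smallstep}
\Psi_{k+1}-\Psi_k\ge-\E[|\xi|]\ge-\frac2q .
\end{equation}

Otherwise $G$ is $k$-balanced. Let $Z=\{i:|y_i^k|\le20K/q^2\}$. This is a union of $k$-cells, and
$|Z|\ge n/2$ by~\eqref{eq:band} and Markov's inequality. For $i\in Z$, both $y^k_i$ and $y^{k+1}_i$
lie in $[-D,D]$, where $\psi$ is quadratic. For the other voters we use convexity. Thus, for every voter,
$$
\psi(y^{k+1})-\psi(y^k)\ge\psi'(y^k)\,\xi+\one_Z\,\frac{\xi^2}{2D}.
$$
By~\eqref{eq:bal}, we have $\E[\psi'(y^k)\xi]\ge-\varepsilon$ and
$|G\cap Z|\ge(\frac1{2q}-\varepsilon)n$. Also, $\xi=1-1/q$ on $G$. Since $q\ge100$ and
$\varepsilon=q^{-3}\le0.01/(qD)$, we obtain
\begin{equation}\label{eq:balstep}
\Psi_{k+1}-\Psi_k\ge-\varepsilon+\frac{1}{2D}\Bigl(1-\frac1q\Bigr)^2\Bigl(\frac1{2q}-\varepsilon\Bigr)
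\ge\frac{0.24-0.01}{qD}\ge\frac1{5qD}.
\end{equation}

\smallskip\noindent{\bf Counting small candidates.\ }
Let $b=B_{2K}-B_K$. We sum~\eqref{eq:smallstep} and~\eqref{eq:balstep} over the $K$ rounds.
As $\Psi_K\ge0$, and $\Psi_{2K}\le10K/q^2\le D/2$ by~\eqref{eq:band}, we get
$$
\frac{K-b}{5qD}-\frac{2b}{q}\le\frac D2 .
$$
Multiplying by $5qD$ and using $K\le q^3/8192$ gives
$$
K-(1+10D)\,b\le\frac{5qD^2}{2}=\frac{2205}{2}\cdot\frac{K^2}{q^3}\le\frac K2 .
$$
Therefore $b\ge K/(22D)=q^2/462\ge q(q+1)/500$.

This holds for each of the $J$ values of $j$, so $B_T\ge Jq(q+1)/500=(h+2)\,q(q+1)$.
Now~\eqref{eq:mean} gives $\E[y^T]\le-h-1$.
\end{proof}

\subsection{From the Average to Every Voter}

Lemma~\ref{lem:loss} does not yet give a violation of EJR. Some voters may be far above the average,
and each cohesive group may contain one of them. To remove their advantage, we keep only candidates whose supports
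slightly favour the voters who are behind. If we allow enough rounds, this bias can be so slight that
the candidates still count as balanced, and hence have never withdrawn.

\begin{lemma}\label{lem:equalise}
Suppose that $\E[u^T]\le T/q-h-1$, and let $R=q^6$. Then there is an election that has an
$(R+h)$-cohesive group and a winning committee with which every voter in $N$ has satisfaction at most $R$.
\end{lemma}
\begin{proof}
Write $u_i=u_i^T$ and $\bar u=\E[u^T]$; all of these numbers lie in $[0,T]$. Let
$M=\lfloor q(R-\bar u)\rfloor$, and note that $R\le M\le qR$.

Form a list in which each voter $i$ appears $R-u_i$ times in a row, and in which the entries of each
$T$-cell form a consecutive block. Deal this list into sets $G_1,\dots,G_M$. Since $R-u_i\le M$,
no voter is dealt to the same set twice. The sets have the following properties.
\begin{enumerate}
\item[(a)] Each voter $i$ belongs to $G_p$ for exactly $R-u_i$ indices $p$.
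\item[(b)] Each $G_p$ has at least $n/q$ members. Indeed, the list has length $n(R-\bar u)\ge Mn/q$,
and $n/q$ is an integer.
\item[(c)] Each $G_p$ is $T$-balanced. To see this, consider a $T$-cell $Z$ whose voters have
satisfaction $u$. Then $|G_p\cap Z|$ differs from $|Z|(R-u)/M$ by at most $1$, and
$$
\Bigl|\frac{R-u}{M}-\frac1q\Bigr|=\frac{|q(R-u)-M|}{qM}\le\frac{qT+1}{qM}\le\frac{T+1}{R}\le\frac\varepsilon2 .
$$
Summing over the cells, the total error is at most $2^T+\varepsilon n/2\le\varepsilon n$.
\end{enumerate}

By~(c), all $q^{14}$ candidates with support $G_p$ belong to $C_T$. Since $T+M(R+h)\le q^{14}$,
we can choose pairwise disjoint batches $L_1,\dots,L_M\subseteq C_T\setminus W_T$ such that $L_p$
consists of $R+h$ candidates with support $G_p$. Let all candidates outside $W_T$ and these batches
withdraw. By $(*)$, the committee $W_T$ is still winning.

Now repeat the following step $M-1$ times. Using $(*)$, extend the current winning committee by one
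candidate, and then let the other members of her batch withdraw. We arrive at an election with
committee size $k^*=T+M-1$ and a winning committee $W\supseteq W_T$ that contains at most one
candidate from each batch. By~(a), each voter $i$ has satisfaction at most $u_i+(R-u_i)=R$ with $W$.

One batch, say $L_p$, is untouched, so the voters in $G_p$ approve at least $R+h$ candidates in common. Finally,
$$
k^*\ge T+q(R-\bar u)-2\ge qR+q(h+1)-2\ge q(R+h).
$$
By~(b), we have $|G_p|\ge n/q\ge(R+h)\,n/k^*$. Hence $G_p$ is $(R+h)$-cohesive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log}]
We have seen that the theorem holds if~\eqref{eq:floor} fails for some $k$. Otherwise,
Lemmas~\ref{lem:loss} and~\ref{lem:equalise} yield the required group with $\ell=q^6+h\le2q^6$.
\end{proof}

\begin{remark}
Dong and Lederer~\cite{donglederer} state independence of losers for a fixed candidate set: losers
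are not removed, but voters may stop approving them. Theorems~\ref{thm:two} and~\ref{thm:log} also
hold for this version. We simulate a withdrawal by deleting all approvals of the candidate. She is
then small, which is all that the first stage of each proof needs. If she is selected in the second
stage, she takes a seat without raising anyone's satisfaction, and the argument is unaffected.
\end{remark}

\section{Discussion}\label{sec:disc}

Our results show that the difference between PJR and EJR matters for how a committee can be built.
PJR can be achieved one seat at a time. EJR cannot, whichever scoring function is used and whichever
constant number of missing seats is tolerated. The same therefore applies to every axiom that implies EJR,
including EJR+~\cite{ejrplus}, fully justified representation~\cite{fjr} and core stability, which was
recently shown to be satisfiable for each fixed $k$~\cite{core}.

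The proofs can also be read without reference to axioms. Suppose that seats are filled irrevocably
and that unelected candidates may drop out between rounds, as happens when job offers are made one
after another. Then no procedure at all can maintain EJR with respect to the candidates who remain, even up to
$o(\log\ell)$ seats. This is consistent with the positive result for apportionment~\cite{apportion},
where a party never runs out of candidates.

These are worst-case statements. Our elections have very many voters and candidates, and we have not
tried to optimise the constants. It would be interesting to find the smallest elections for which
Theorem~\ref{thm:two} holds.

The main remaining question is whether EJR and committee monotonicity are compatible for rules that
depend on losers. Our proofs suggest what such a rule would have to do. In Theorem~\ref{thm:two},
a rule that knew which groups $G_1,\dots,G_{100}$ would later claim a second seat could represent
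every voter with the first $100$ seats, and give every voter a second representative with the next $100$.
A positive answer would thus seem to require a rule that chooses its first winners by looking at the
claims that will arise for larger committees.

\end{document}
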